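\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\anti}{\overline{\Delta}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Lagrangian isotopies without stretching the neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

One of the first things to ask about a symplectic $4$-manifold is how many Lagrangian spheres it contains, up to Hamiltonian isotopy. In this paper we give a short new proof of a theorem of R.~Hind \cite{hind1} which answers the question for $T^*S^2$ and for a family of Stein surfaces built from it.

The unit cotangent disk bundle $T^1S^2$ has a boundary of contact type, so it can be enlarged by attaching Weinstein handles \cite{wein}. The theorem says that handles of index $1$ create no new spheres.

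\begin{theorem}[Hind]\label{main}
Suppose that $M$ is $T^*S^2$, or is obtained from $T^1S^2$ by attaching $k\ge 0$ Weinstein $1$-handles. Then every Lagrangian sphere in the interior of $M$ is carried onto the zero-section by a compactly supported Hamiltonian isotopy.
\end{theorem}

Handles of index $2$ cannot be allowed. They produce linear plumbings of copies of $T^1S^2$, in which P.~Seidel \cite{seidel1} found Lagrangian spheres that are smoothly but not Hamiltonian isotopic.

The original proof, see also \cite{hind3}, rests on the neck-stretching analysis of \cite{hind2} and on a delicate isotopy theorem for diffeomorphisms of $S^2$. For the handles it needs a second neck, finite energy foliations and an index estimate. In the case of $T^*S^2$, T.-J.~Li and W.~Wu \cite[Theorem 6.6]{liwu} gave a proof using only closed curves. They trade the Lagrangian for a symplectic sphere by a symplectic cut, apply uniqueness theorems for symplectic spheres in rational surfaces, and finish with Seidel's computation \cite{seidel2} of the compactly supported symplectomorphism group of $T^*S^2$. When there are handles we know of no proof other than Hind's.

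Our argument uses none of these tools. From the theory of holomorphic curves it takes only Gromov's fibration theorem for $S^2\times S^2$, positivity of intersections and the adjunction inequality. We treat all $k$ at once, by removing from $S^2\times S^2$ a union $D$ of $k+1$ spheres tangent at one point, and make two observations. First, a Lagrangian sphere $L$ is itself holomorphic for an almost-complex structure whose other complex lines are all symplectic. This gives directly a fibration by symplectic spheres having $L$ as a section. Second, in the coordinates defined by Gromov's two foliations $D$ stays a bounded distance from the diagonal of $\mathbb C^2$, so a dilation moves it off the antidiagonal. This takes care of the handles.

In section $2$ we use the first observation to construct a diffeomorphism taking $L$ to the antidiagonal. In section $3$ we use the second to obtain a Lagrangian isotopy avoiding $D$. In section $4$ we identify the complement of $D$ with a manifold with $1$-handles.

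We have not found these two observations in the literature, but the framework around them is borrowed. The plan of first finding a map and then an isotopy is that of \cite{liwu}. Perturbing the symplectic form to make a Lagrangian surface symplectic goes back to \cite{ep} and \cite{gompf}, and adding a large form pulled back from the base of a fibration to \cite{thurston}. The use of two foliations together with the convexity of taming forms is due to Gromov \cite{gr}, and was applied to Lagrangian spheres in \cite{hind2} and \cite[section 3]{hind1}. We say nothing here about other Lagrangian surfaces; for tori, projective planes, Klein bottles and pinwheels see \cite{dgi}, \cite{ada}, \cite{gwy} and \cite{abh} respectively.

\section{Diffeomorphisms of $S^2\times S^2$}

We write $S^2=\mathbb C\cup\{\infty\}$, $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and $\sigma=dd^c\log(1+|z|^2)$, the round form of area $1$. The manifold $X=S^2\times S^2$ has coordinates $(z,w)$, complex structure $J_0$ and symplectic form $\omega=\sigma\oplus\sigma$. Let $A=[S^2\times\mathrm{pt}]$ and $B=[\mathrm{pt}\times S^2]$.

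Fix distinct points $c_0=0,c_1,\dots,c_k$ of the open unit disk. Let $C_j\subset X$ be the graph of $z\mapsto z+c_j$ and let $D=C_0\cup\dots\cup C_k$. Each $C_j$ is a holomorphic sphere in the class $A+B$, and $C_0$ is the diagonal $\Delta$. Any two of them are tangent at $p=(\infty,\infty)$ and meet nowhere else. The function $y=w-z$ defines a holomorphic map $X\setminus\{p\}\to S^2$. The antidiagonal $\anti=\{w=-1/\overline z\}$ is a Lagrangian sphere which misses $p$, and
\begin{equation}\label{apart}
|y|\ge 2 \text{ on } \anti,\qquad |y|<1 \text{ on } D\setminus\{p\}.
\end{equation}

This section is devoted to the following statement.

\begin{theorem}\label{diffeo}
For any Lagrangian sphere $L\subset X\setminus D$ there are a diffeomorphism $\Phi$ of $X$ and a smooth path of symplectic forms $\omega_t$ from $\omega_0=\omega$ to $\omega_1=\Phi^*\omega$ with these properties.
\begin{itemize}
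\item[(a)] $\Phi$ is the identity near $\Delta$ and on homology, preserves each $C_j$, and maps $L$ onto $\anti$.
\item[(b)] Each $\omega_t$ is cohomologous to $\omega$, vanishes on $L$, is positive on every $C_j$, and tames $J_0$ on a fixed neighbourhood of $\Delta$.
\end{itemize}
\end{theorem}

{\bf Proof of theorem}

We begin with a model for a neighbourhood of $L$ in which $L$ is a complex curve. Let $q:N\to S^2$ be the holomorphic cotangent bundle and $Z$ its zero-section. The covector $\zeta\,dz$ has squared length $n=(1+|z|^2)^2|\zeta|^2$. Set
$$\omega_N=\re(d\zeta\wedge dz)+dd^cn .$$
Away from $Z$ put $\nu=\log n$. Then for any function $\chi$,
\begin{equation}\label{ddc}
dd^c\chi(\nu)=\chi''(\nu)\,d\nu\wedge d^c\nu+2\chi'(\nu)\,q^*\sigma .
\end{equation}
Taking $\chi=\exp$ shows that $dd^cn$ is positive away from $Z$. Along $Z$ it is a positive multiple of $i\,d\zeta\wedge d\overline\zeta$. The form $\re(d\zeta\wedge dz)$ has positive square, vanishes on complex lines, and has zero wedge product with every $(1,1)$-form. Hence $\omega_N$ is symplectic, it induces the complex orientation, $Z$ is Lagrangian, and
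\begin{itemize}
\item[(N1)] $\omega_N$ is positive on every complex line except those tangent to $Z$.
\end{itemize}
Taking instead in (\ref{ddc}) a convex $\chi$ which vanishes near $-\infty$ and has slope $\frac12$ beyond some very negative point, we obtain the following.
\begin{itemize}
\item[(N2)] For any neighbourhood of $Z$ there is a closed semipositive $(1,1)$-form $\tau$ which vanishes near $Z$ and equals $q^*\sigma$ outside a compact subset of that neighbourhood. It satisfies $\omega_N\wedge\tau\ge0$ and $\tau\wedge\tau\ge0$.
\end{itemize}
By Weinstein's neighbourhood theorem, every diffeomorphism $Z\to L$ extends to a symplectomorphism $\iota$ from a neighbourhood of $Z$ in $(N,\omega_N)$ to a neighbourhood of $L$. We call $\iota$ a \emph{chart} for $L$.

\begin{lemma}\label{ruling}
There are a fibration $g:X\to S^2$ by spheres in the class $B$ and a chart $\iota$ for $L$ such that
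\begin{itemize}
\item[(i)] $\omega\wedge g^*\sigma>0$;
\item[(ii)] $g\circ\iota=q$ near $Z$, and $g=z$ near $\Delta$;
\item[(iii)] $g$ restricts to an orientation preserving diffeomorphism on each $C_j$.
\end{itemize}
\end{lemma}

Assuming the lemma for the moment, let $(g,\iota)$ be as stated and let $(g',\iota')$ be such a pair for $\anti$. Define $\Phi$ to be $\iota'\circ\iota^{-1}$ near $L$ and the identity near $\Delta$. There it preserves orientation and satisfies $g'\circ\Phi=g$. Since $L$ and $\Delta$ are disjoint sections of $g$, what remains is to extend $\Phi$ over a bundle of annuli. The diffeomorphisms of an annulus which are the identity near its boundary form a group with contractible components \cite{smale}, \cite{es}, and the base $S^2$ is simply connected. So $\Phi$ extends to a diffeomorphism of $X$ with $g'\circ\Phi=g$. It preserves the classes $B$ and $[\Delta]$, and hence is the identity on homology.

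For $j\ge1$, both $C_j$ and $\Phi(C_j)$ are sections of $g'$, and they agree over a neighbourhood of $g'(p)=\infty$. Over the complement of a small open disk about $\infty$ we trivialize the bundle $X\setminus(\Delta\cup\anti)$. The two $k$-tuples of sections then become two maps, equal near the boundary, from a closed disk to the space of $k$ distinct ordered points in an open annulus. This space has $\pi_2=0$ by \cite{fn}, so the maps are homotopic relative to the boundary. Extend the homotopy to a fiber preserving isotopy of $X$ supported away from $\Delta\cup\anti$, and compose $\Phi$ with its time-one map. Now (a) holds.

Choose a neighbourhood $U$ of $L$, disjoint from $D$, on which $\Phi^*\omega=\omega$ and $g=q\circ\iota^{-1}$. By (N2) there is a closed form $\tau$ on $X$ which is given by the model in $U$ and equals $g^*\sigma$ outside $U$. Consider
$$\alpha_s+K\tau,\qquad\text{where } \alpha_s=(1-s)\omega+s\,\Phi^*\omega,\quad 0\le s\le1,\quad K\ge0 .$$
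In $U$ this form is $\omega+K\tau$, which is symplectic by (N2). Outside $U$ its square is $\alpha_s^2+2K\alpha_s\wedge g^*\sigma$, and $\alpha_s\wedge g^*\sigma>0$ by (i) for $g$ and $g'$. So the form is symplectic if $s=0$, if $s=1$, or if $K$ is at least some $K_0$. Let $\omega_t$ be the path obtained as $(s,K)$ moves along the segments
$$(0,0)\to(0,K_0)\to(1,K_0)\to(1,0),$$
parameterized so as to be smooth.

These forms vanish on $L$ and are positive on each $C_j$ by (iii). Near $\Delta$ they equal $\omega+Kz^*\sigma$ and so tame $J_0$. Finally, $L\cdot L=-2$ forces $[L]=\pm(A-B)$. Thus $[\omega_t]$, which vanishes on $[L]$ and is positive on $[\Delta]$, is a positive multiple of $[\omega]$. Rescaling gives (b). \done

For the lemma, and again in section $3$, we need Gromov's theorem in the following form; see \cite[$2.4.A_1$]{gr}, \cite{mcduff}, \cite{hls} and \cite[section 9.4]{ms}.

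\begin{theorem}[Gromov]\label{gromov}
Let $J$ be an almost-complex structure on $X$ tamed by a form which can be joined to $\omega$ through symplectic forms. Let $E$ be $A$ or $B$, and suppose that $E$ is not a sum of the classes of two or more nonconstant $J$-holomorphic spheres. Then the $J$-holomorphic spheres in the class $E$ are embedded and are the fibers of a smooth fibration of $X$ over $S^2$. The fibration varies smoothly along any smooth path of such $J$.
\end{theorem}

We also use two facts from \cite[section 2.6]{ms}. Distinct embedded $J$-holomorphic spheres with intersection number $1$ meet exactly once, transversally and positively. The class $E$ of a somewhere injective $J$-holomorphic sphere satisfies the adjunction inequality $E\cdot E\ge c_1(E)-2$.

\medskip

{\bf Proof of lemma}

Take a chart which orients $L$ so that $[L]=A-B$. By (N1), and because the tame complex structures on a symplectic vector space form a contractible space, there is an almost-complex structure $J$ on $X$ which is that of $N$ near $L$, equals $J_0$ near $D$, and is tamed by $\omega$ on $X\setminus L$. In particular $L$ is $J$-holomorphic. With $\tau$ as in (N2), the closed form $\eta=q^*\sigma-\tau$ is compactly supported in the chart and so extends by zero to $X$. Near $L$ it equals $q^*\sigma$, which is nonnegative on all complex lines and positive on those tangent to $L$. Hence $\omega+\delta\eta$ tames $J$ for all small $\delta>0$.

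By (N1), the $\omega$-area of a nonconstant $J$-holomorphic sphere is a nonnegative integer, and is zero only if the sphere covers $L$. So if $B$ were a sum of two or more such classes, one of them would have area $1$ and would equal $B-m(A-B)$ for some $m\ge1$. A sphere of area $1$ is somewhere injective, yet this class has $c_1=2$ and square $-2m(m+1)<0$. This contradicts the adjunction inequality.

Theorem \ref{gromov} therefore gives a fibration by $J$-holomorphic spheres in the class $B$. Each fiber meets $L$ and every $C_j$ once, transversally and positively. In particular no fiber is tangent to $L$, so by (N1) the fibers are $\omega$-symplectic. Define $g$ by sending the fiber through $(z,z)\in\Delta$ to $z$. Then (i) and (iii) hold, and $g|_L$ is a diffeomorphism. We can thus choose a new chart $\iota$ with $g\circ\iota=q$ on $Z$.

It remains to arrange (ii). Let $\Sigma$ be $\Delta$ or $L$, and correspondingly let $g_1$ be $z$ or $q\circ\iota^{-1}$, so that $g=g_1$ on $\Sigma$. We claim that at each point of $\Sigma$,
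\begin{equation}\label{convex}
\omega\wedge P^*\sigma>0\quad\text{for every convex combination $P$ of $dg$ and $dg_1$.}
\end{equation}
Along $\Delta$ this holds because $P$ is complex linear and nonzero. Along $L$ it holds for $P=dg$ and, by (N1), for $P=dg_1$. Now evaluate $\omega\wedge P^*\sigma$ on a basis $e_1,\dots,e_4$ with $e_1,e_2$ tangent to $L$. The vectors $Pe_1,Pe_2$ do not depend on $P$, so the only term which is not affine in $P$ is $\omega(e_1,e_2)\,\sigma(Pe_3,Pe_4)$. This vanishes because $L$ is Lagrangian, and the claim follows.

Let $r$ be the distance to $\Sigma$. For small $\delta>0$ choose a function $\rho(r)\in[0,1]$ with $\rho=1$ near $0$, $\rho=0$ for $r\ge\delta$, and $|r\rho'|\le\delta$. This is possible since $\int_0 dr/r$ diverges. Regarding $S^2$ as the unit sphere in $\mathbb R^3$, set
$$\tilde g=\frac{(1-\rho)g+\rho g_1}{|(1-\rho)g+\rho g_1|}.$$
Since $|g-g_1|=O(r)$, we have $(g_1-g)\,d\rho=O(\delta)$. So where $r\le\delta$, the derivative $d\tilde g$ is within $O(\delta)$ of one of the maps $P$ at the nearest point of $\Sigma$. By (\ref{convex}), $\tilde g$ satisfies (i) for small $\delta$. The same holds with $s\rho$ in place of $\rho$ for $0\le s\le1$, so $\tilde g$ is homotopic to $g$ through submersions and is again a fibration by spheres in the class $B$.

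We make this modification along both $\Delta$ and $L$, which gives (ii). On $D$ it changes $g$ only at points close to $p$. There $TC_j$ is close to $T_p\Delta$, on which every $P$ equals $dz$. Thus $\tilde g:C_j\to S^2$ is still an orientation preserving local diffeomorphism, hence a diffeomorphism, and (iii) persists. \done

\section{Lagrangian spheres in $X\setminus D$}

We now pass from the diffeomorphism $\Phi$ to an isotopy.

\begin{theorem}\label{isotopy}
Every Lagrangian sphere $L\subset X\setminus D$ is isotopic to $\anti$ through Lagrangian spheres in $X\setminus D$.
\end{theorem}

{\bf Proof of theorem}

Take $\Phi$ and $\omega_t$ from Theorem \ref{diffeo}, parameterized so that $\omega_t$ is constant on $[0,\frac13]$ and on $[\frac23,1]$. Choose a smooth path of almost-complex structures $J_t$, tamed by $\omega_t$, such that every $C_j$ is $J_t$-holomorphic, $J_t=J_0$ for $t\le\frac13$, and $J_t=\Phi^*J_0$ for $t\ge\frac23$. To do so, take $J_t=J_0$ near $\Delta$. Elsewhere the $C_j$ are disjoint $\omega_t$-symplectic surfaces, and the tame complex structures preserving a given symplectic plane form a contractible space, so we can extend first along $D$ and then over $X$.

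The classes $A$ and $B$ have the least possible positive $\omega_t$-area, so Theorem \ref{gromov} applies to both. The two fibrations are transverse, and each $C_j$ is a section of both. Given $x\in X$, let the $J_t$-holomorphic spheres through $x$ in the classes $B$ and $A$ meet $\Delta$ at $(a,a)$ and $(b,b)$ respectively, and put $\Psi_t(x)=(a,b)$. This defines a smooth path of diffeomorphisms of $X$ fixing $\Delta$ pointwise. We have $\Psi_t=\mathrm{id}$ for $t\le\frac13$ and, by (a), $\Psi_t=\Phi$ for $t\ge\frac23$.

Each $\Psi_t(C_j)$ is the graph of a diffeomorphism $h=h_{j,t}$ of $S^2$, and it is tangent to $\Delta$ at $p$ because $C_j$ is. So $h$ fixes $\infty$ and has derivative the identity there. In other words $1/h(z)=1/z+O(|z|^{-2})$ as $z\to\infty$, which gives $h(z)=z+O(1)$, uniformly in $t$. As $h$ is finite on $\mathbb C$, there is an $R\ge1$ such that
$$|y|\le R\quad\text{on }\Psi_t(D)\setminus\{p\}\text{ for all }t.$$

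Choose a smooth function $r(t)\ge1$ with $r(0)=r(1)=1$ and $r=R$ on $[\frac13,\frac23]$. Let $\Theta_t$ be $\Psi_t$ followed by the dilation $(z,w)\mapsto(z/r(t),w/r(t))$. For $t$ outside $[\frac13,\frac23]$ we have $\Psi_t(D)=D$. Hence $|y|\le1$ on $\Theta_t(D)\setminus\{p\}$ for every $t$, and by (\ref{apart}) the spheres
$$L_t=\Theta_t^{-1}(\anti)$$
lie in $X\setminus D$. They run from $L_0=\anti$ to $L_1=L$, and $L_t$ is Lagrangian for $\Theta_t^*\omega$.

The form $\Theta_t^*\omega$ tames $J_t$. Indeed, it is the sum of the pullbacks of $\sigma$ by the two components of $\Theta_t$. Each of these is nonnegative on $J_t$-complex lines and vanishes only on the lines tangent to its own fibers, and the two fibrations are transverse. It follows that
$$\omega_{s,t}=(1-s)\,\omega_t+s\,\Theta_t^*\omega,\qquad 0\le s,t\le1,$$
also tames $J_t$, and so is symplectic and positive on every $C_j$. These forms are cohomologous, with $\omega_{s,0}=\omega$ and $\omega_{s,1}=\Phi^*\omega$. We apply the following version of Moser's theorem.

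\begin{lemma}\label{moser}
Let $\omega_{s,t}$ be a smooth family of cohomologous symplectic forms on $X$, positive on every $C_j$, with $\omega_{s,0}=\omega$. Then there is a smooth family of diffeomorphisms $\psi_{s,t}$ of $X\setminus D$ with $\psi_{s,0}=\mathrm{id}$ and $\psi_{s,t}^*\omega_{s,t}=\omega$.
\end{lemma}

The sphere $L$ is Lagrangian for $\omega_{0,t}$ and for $\omega_{s,1}$, while $L_t$ is Lagrangian for $\omega_{1,t}$. Therefore the three paths
$$\psi_{0,t}^{-1}(L)\ \ (t:0\to1),\qquad \psi_{s,1}^{-1}(L)\ \ (s:0\to1),\qquad \psi_{1,t}^{-1}(L_t)\ \ (t:1\to0)$$
consist of $\omega$-Lagrangian spheres in $X\setminus D$. Traversed in this order, they lead from $L$ to $\anti$. \done

{\bf Proof of lemma}

Only the singular point $p$ of $D$ needs care. All choices below are made smoothly in $(s,t)$. Choose $1$-forms $\beta$ on $X$ with $d\beta=-\partial_t\omega_{s,t}$. After subtracting exact forms we may assume that $\beta$ vanishes at $p$.

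Let $f_j$ and $f$ be the sections of ${\cal O}(1,1)$ given by the polynomials $w-z-c_j$ and $1$, and give this bundle its standard Hermitian metric and connection. As $f_j$ vanishes transversally along $C_j$, there is a unique smooth section $\xi_j$ over $C_j$ such that $\re\langle\xi_j,\nabla f_j\rangle=\beta$ on the $\omega_{s,t}$-orthogonal complement of $TC_j$. It vanishes at $p$. Extend it smoothly to $X$. Let $\rho_j$ be bump functions on $\mathbb C$ with disjoint supports and $\rho_j=1$ near $c_j$, and on $X\setminus\{p\}$ define
$$H=\sum_{j=0}^k\rho_j(y)\,\re\langle\xi_j,f_j\rangle .$$

The vector field $V$ given by $V\rfloor\,\omega_{s,t}=\beta-dH$ is then tangent to each $C_j\setminus\{p\}$. Differentiating $f_j=(y-c_j)f$ gives
$$f_j\,dy=(y-c_j)\big(\nabla f_j-(y-c_j)\nabla f\big),$$
which is bounded on the support of $\rho_j(y)$. Since $\beta$, $\xi_j$ and $f_j$ all vanish at $p$, we conclude that $|V|$ is at most a constant times the distance to $p$. So no trajectory reaches $p$ in finite time. The flow $\psi_{s,t}$ of $V$ in the variable $t$ thus exists on $X\setminus\{p\}$ and preserves $X\setminus D$. Finally $\partial_t(\psi_{s,t}^*\omega_{s,t})=\psi_{s,t}^*(d\beta+\partial_t\omega_{s,t})=0$. \done

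\section{Attaching $1$-handles}

It remains to recognize $X\setminus D$. We use the following standard facts, see \cite{wein} and \cite[chapters 11 and 12]{ce}. If $\varphi$ is an exhausting function on a complex surface and $dd^c\varphi$ is K\"ahler, then a positive multiple of $\nabla\varphi$ is a Liouville field, so the regular sublevel sets are Liouville domains. Up to deformation, passing a nondegenerate critical point of index $1$ attaches a $1$-handle. The result of attaching $k$ such handles to a domain with connected boundary is determined up to deformation by $k$ and the deformation class of the domain. Deformation equivalent domains have symplectomorphic completions.

\begin{lemma}\label{morse}
There are an exhausting function $\varphi$ on $X\setminus D$ with $dd^c\varphi=\omega$ and a regular value $a$ such that $\{\varphi\le a\}$ is deformation equivalent to $T^1S^2$, and $\varphi$ has exactly $k$ critical points in $\{\varphi>a\}$, all nondegenerate of index $1$.
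\end{lemma}

We first deduce Theorem \ref{main}, leaving the calculation behind the lemma to the end. Let $M$ be $T^1S^2$ with $k$ handles attached. For large $b$ the domain $W=\{\varphi\le b\}$ is deformation equivalent to $M$, so the completions $\widehat W$ and $\widehat M$ are symplectomorphic.

Consider the property that any two Lagrangian spheres (in the interior) are isotopic through Lagrangian spheres. For each of the inclusions
$$W\subset X\setminus D,\qquad W\subset\widehat W,\qquad M\subset\widehat M,$$
the backward Liouville flow preserves the smaller space and eventually moves any compact subset of the larger space into its interior. The flow rescales the symplectic form, and so takes Lagrangians to Lagrangians. Hence in each case one space has the property if and only if the other does. By Theorem \ref{isotopy} it holds for $X\setminus D$, and so for $W$, $\widehat W\cong\widehat M$ and $M$. When $k=0$ we have $\widehat M=T^*S^2$.

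Thus any Lagrangian sphere is Lagrangian isotopic to the zero-section. The velocity of this isotopy is a family of closed $1$-forms on $S^2$, which are exact. Extending their primitives to compactly supported functions gives the Hamiltonian isotopy of Theorem \ref{main}. \done

{\bf Proof of Lemma \ref{morse}}

The sections $f_j$ of section $3$ have $|f_j|^2=|y-c_j|^2/\big((1+|z|^2)(1+|w|^2)\big)$. Set
$$\varphi_\epsilon=-(1-k\epsilon)\log|f_0|^2-\epsilon\sum_{j=1}^k\log|f_j|^2 .$$
For small $\epsilon>0$ this is exhausting on $X\setminus D$ and $dd^c\varphi_\epsilon=\omega$. We show that $\varphi=\varphi_\epsilon$ works once $\epsilon$ is small enough.

The function $|f_0|$ is half the Euclidean distance between $z$ and $w$ on the unit sphere. So $\varphi_0\ge0$ is invariant under the diagonal action of $SO(3)$, and both its zero set and its critical set are $\anti$. Under the usual equivariant identification of $X\setminus\Delta$ with an open cotangent disk bundle of $S^2$, see \cite{audin}, the sets $\{\varphi_0\le a\}$ with $a>0$ are round disk bundles. Interpolating linearly between Liouville forms, they are deformation equivalent to $T^1S^2$.

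Fix $a>0$ such that $\{\varphi_0\le2a\}$ misses $D$. Since $\varphi_\epsilon\ge(1-k\epsilon)\varphi_0-O(\epsilon)$, for small $\epsilon$ the set $\{\varphi_\epsilon\le a\}$ lies in $\{\varphi_0<2a\}$, where $\varphi_\epsilon\to\varphi_0$ smoothly. These sets therefore form a deformation of $\{\varphi_0\le a\}$, and they contain a fixed neighbourhood of $\anti$.

Now $\varphi_\epsilon-\varphi_0=-\epsilon\sum_j\log|1-c_j/y|^2$ depends only on $y$. So a critical point of $\varphi_\epsilon$ is critical for the restriction of $\varphi_0$ to a level curve of $y$. On $\{y=\infty\}$ this leaves only $(0,\infty)$ and $(\infty,0)$, which lie on $\anti$. For finite $y$ it means that $z/(1+|z|^2)=-w/(1+|w|^2)$, that is, $w=-1/\overline z$ or $w=-z$. Hence, with $u=(z+w)/2$, all critical points off $\anti$ have $u=0$. In the coordinates $(u,y)$,
$$\varphi_\epsilon=\log\Big[\big(1+|u|^2+\tfrac14|y|^2\big)^2-(\re\,u\overline y)^2\Big]-(1-k\epsilon)\log|y|^2-\epsilon\sum_{j=1}^k\log|y-c_j|^2 .$$
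This is even in $u$, and $(0,y)$ is critical exactly when
$$\frac{|y|^2-4}{|y|^2+4}=\epsilon\sum_{j=1}^k\frac{c_j}{y-c_j}.$$

For small $\epsilon$, every solution is close either to the circle $|y|=2$ or to one of $c_1,\dots,c_k$. In the first case $(0,y)$ is close to $\anti$ and so lies in $\{\varphi_\epsilon\le a\}$. Near $c_j$ we multiply the equation by $y-c_j$ and apply the implicit function theorem. There is exactly one solution, and $|y-c_j|$ is comparable to $\epsilon$. The corresponding point is close to $C_j$, and so has $\varphi_\epsilon>a$.

By evenness in $u$, the Hessian at this point splits. In the $u$ directions it is a positive multiple of $2(1+\frac14|y|^2)|u|^2-(\re\,u\overline y)^2$, which is positive definite because $|y|<2$. In the $y$ directions the harmonic term $-\epsilon\log|y-c_j|^2$ contributes eigenvalues $\pm2\epsilon/|y-c_j|^2$, of order $1/\epsilon$, while the other terms stay bounded. So the critical point is nondegenerate of index $1$. \done

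\end{document}
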